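# Markovian holonomy fields are Yang–Mills fields: a short proof by second moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gabriel's theorem that every continuous planar Markovian holonomy field is a planar Yang–Mills field. It uses no braid groups, no de Finetti-type theorem and no prior construction of the fields. A second, independent argument shows that every regular Markovian holonomy field on compact oriented surfaces is a Yang–Mills field. This contains Gabriel's theorem on the spherical part and proves his conjecture.

## 1. Introduction

### Known results

Lévy [L] defined Markovian holonomy fields on compact surfaces. He attached a Lévy process to each regular field, and constructed from that process a field now called its Yang–Mills field. He left open whether the process determines the field. Gabriel [G] introduced the planar analogue and proved two main results.

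- **The plane** [G, Theorem 9.1]. Every weak discrete planar Markovian holonomy field that is stochastically continuous in law is the Yang–Mills field of a Lévy process invariant under conjugation by its own support.
- **The spherical part** [G, Theorem 11.23]. A regular Markovian holonomy field agrees with its Yang–Mills field on loops in a genus-zero part of a surface. When there are marks, this is proved for almost all of their constraints.

He conjectured that the two fields agree everywhere [G, Conjecture 11.21]. I know of no other proof of either theorem and no earlier solution of the conjecture. The planar argument is adapted to free probability in [CDG], and Lévy's fields are obtained as scaling limits in [LN].

Gabriel's planar proof embeds graphs in a grid, proves de Finetti and Bühlmann theorems for the braid group, and compares the result with a field constructed using Artin's theorem. His proof for surfaces uses all of this, together with the Dacorogna–Moser theorem and representation theory.

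### What is new

- **Theorem A** is the planar theorem at full strength. Its proof (Section 3) uses the polygonal Schoenflies theorem, compactness and two second-moment computations.
- **Theorem B** is the full conjecture, in every genus and for every constraint. Its proof (Section 4) does not use Theorem A. It averages over parallel copies of one edge.

Section 5 covers Gabriel's other planar axiom systems and gives a braid-free converse to Theorem A. No result of [G] is used. We do not reprove his separate result that the constructed planar fields also satisfy the strong axioms.

Several ideas are borrowed. Loops meeting only at their base point appear in [G, §9.1] and [CDG], and free boundary conditions appear in [G, Chapter 12]. Lemma 2 adapts the classical empirical-measure proof of de Finetti's theorem (see [K]), and uses independence as in [G, Theorem 8.6].

### Conventions

Let $G$ be a compact Lie group, possibly finite or disconnected, with Haar probability $dg$ and bi-invariant distance $d$. Paths are rectifiable. Convergence of paths means uniform convergence with fixed endpoints, together with convergence of lengths.

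A holonomy satisfies $h(pq)=h(p)h(q)$ and $h(p^{-1})=h(p)^{-1}$. This is the convention of [G, L] for the opposite group. A gauge transformation $j$ replaces $h(p)$ by $j(x)^{-1}h(p)j(y)$ when $p$ runs from $x$ to $y$.

A function on $G^n$ is *invariant* if it is invariant under simultaneous conjugation. For probability measures on $G^n$, write $\alpha^g$ for the conjugate of $\alpha$ by $g$, and write $\alpha\equiv\beta$ if they agree on continuous invariant functions. Maps given by group words preserve $\equiv$. If $\alpha$ is conjugation invariant, then $\alpha\equiv\beta$ means $\alpha=\int\beta^g\,dg$.

## 2. The planar theorem

An *area measure* is a measure with a smooth positive density. In Sections 2 and 3, graphs are finite, connected and planar, with polygonal edges. A graph is *simple* if every face, including the unbounded one, is bounded by a simple loop.

A weak discrete planar Markovian holonomy field [G, Definition 3.5] assigns a gauge-invariant probability law to each area measure $v$ and each graph, consistently under refinement. Any finite family of polygonal paths therefore has a well-defined joint law, denoted $P_v$. If the field is stochastically continuous in law, it has the following properties. We use no others.

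**(I) Invariance.** Let $\Gamma$ be simple, and let $\psi$ be a piecewise linear (PL) homeomorphism of the plane equal to the identity outside a compact set. Suppose $v(F)=v'(\psi F)$ for every bounded face $F$. Then $(h(e))_{e\in\Gamma}$ under $P_v$ has the law of $(h(\psi e))_{e\in\Gamma}$ under $P_{v'}$.

**(II) Independence.** If two tuples of based loops lie in disjoint closed polygonal discs, invariant functions of their respective holonomies are independent.

**(III) Continuity.** If a tuple of polygonal loops converges to another, the joint law of its holonomies converges.

The maps in (I) are piecewise diffeomorphisms in Gabriel's sense: take as mesh a triangulation of a large square adapted to $\Gamma$ and $\psi$.

### Lassos

Choose a spanning tree $T$ of $\Gamma$, rooted at $o$. For each bounded face $F$, choose an anticlockwise boundary walk $c_F$, starting at any vertex. Let $s_F$ be the tree path from $o$ to that vertex. The loops $\lambda_F=s_Fc_Fs_F^{-1}$ form a *lasso system*.

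The map from edge holonomies to
$$\big((h(e))_{e\in T},\ (h(\lambda_F))_F\big)$$
is a Haar-preserving homeomorphism. Indeed, the edges outside $T$ form a spanning tree of the dual graph, which we root at the unbounded face. The word $\lambda_F$ contains the edge from $F$ to its parent exactly once. Its other letters are edges of $T$ and edges to the children of $F$. The change of variables is thus triangular.

Gauge transformations trivial at $o$ fix the lasso holonomies and act transitively on the tree holonomies. Hence a gauge-invariant law on $\Gamma$ is determined by the law of one lasso system.

A weakly continuous convolution semigroup $(\mu_t)_{t\ge0}$ of probability measures, with $\mu_0=\delta_1$, is *self-invariant* if every $\mu_t$ is invariant under conjugation by the closed group $H$ generated by all their supports. These are exactly the marginal laws of Gabriel's self-invariant Lévy processes.

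**Theorem A.** *For a field satisfying (I)–(III), there is a self-invariant semigroup $(\mu_t)$ such that, for every area measure, every graph and every lasso system,*
$$\operatorname{Law}_{P_v}\big((h(\lambda_F))_F\big)=\int_G\Big(\bigotimes_F\mu_{v(F)}\Big)^g\,dg.\tag{1}$$
*The semigroup is unique up to conjugation by one element of $G$. If $G$ is abelian, $\mu_t$ is the law of the holonomy of any anticlockwise simple loop enclosing area $t$.*

Formula (1) is the defining property of the planar Yang–Mills field, so this contains [G, Theorem 9.1].

## 3. Proof of Theorem A

### Step 1. Flowers

A *flower* is a tuple of anticlockwise simple polygonal loops based at a point $o$, whose closed interiors, the *petals*, meet only at $o$. The petals are numbered anticlockwise around $o$.

We use the polygonal Schoenflies theorem in the following form [M, RS]. An orientation-preserving PL homeomorphism between two simple closed polygons extends to a PL homeomorphism of the plane that is the identity outside a compact set.

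**Lemma 1.** *The law of the holonomies of a flower depends only on the sequence $a=(a_1,\dots,a_n)$ of its petal areas. This law $\nu_a$ is continuous in $a$, and:*

*(a) deleting coordinates gives the law $\nu_{a'}$ of the corresponding subsequence $a'$;*

*(b) for the concatenation $ab$ and continuous invariant $f,f'$, we have $\nu_{ab}(f\otimes f')=\nu_a(f)\nu_b(f')$.*

*Proof.* Take two flowers with the same areas, possibly for different area measures. In each, join petal $i$ to petal $i+1$, for $i<n$, by a polygonal arc across the gap between them near $o$. By shrinking these arcs towards $o$, make all the new faces have the same small area.

The resulting graphs are simple and isomorphic as oriented plane graphs, with equal corresponding areas. Choose a PL isomorphism between them and extend it over each face, including the unbounded one, by the Schoenflies theorem. By (I), the two flowers have the same law.

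Every sequence $a$ is realised by triangles for Lebesgue measure. Rescaling the triangles gives continuity, by (III). Property (a) holds because a subfamily of a flower is a flower.

For (b), place the triangles for $a$ in the right half-plane and those for $b$ in the left half-plane. Translate the latter by $(-\varepsilon,0)$ and rebase them at the origin along a segment. Rebasing conjugates them simultaneously, so it does not change $f'$. By (II), the expectation of the product is $\nu_a(f)\nu_b(f')$. Let $\varepsilon\to0$ and use (III). ∎

### Step 2. Product form

**Lemma 2.** *There are probability measures $(\mu_t)_{t>0}$ on $G$ such that $\nu_a\equiv\mu_{a_1}\otimes\dots\otimes\mu_{a_n}$ for every $a$.*

*Proof.* Let $\mathcal P(G)$ be the compact space of probability measures on $G$. The families that work for a given $a$ form a closed subset $K_a$ of $\mathcal P(G)^{(0,\infty)}$. By (a), $K_{ab}\subset K_a\cap K_b$. By compactness, it suffices to show that each $K_a$ is nonempty.

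Put $a_{n+i}=a_i$. Take a flower with $2n$ consecutive blocks of $N$ petals, those in block $i$ having area $a_i$. Let $m_i$ be the empirical measure of the $N$ holonomies in block $i$. If $i\ne j$ and $a_i=a_j=t$, expanding the square and using (a) gives, for real continuous $\varphi$,
$$E\big(m_i(\varphi)-m_j(\varphi)\big)^2=\frac2N\big(\nu_t(\varphi^2)-\nu_{t,t}(\varphi\otimes\varphi)\big).\tag{2}$$
For real continuous invariant $f$ on $G^n$, set
$$S=(m_1\otimes\dots\otimes m_n)(f),\qquad S'=(m_{n+1}\otimes\dots\otimes m_{2n})(f).$$
By (a) and (b),
$$ES=\nu_a(f),\qquad E[SS']=\nu_{aa}(f\otimes f)=\nu_a(f)^2.\tag{3}$$

Let $N\to\infty$ along a subsequence for which $(m_1,\dots,m_{2n})$ converges in law. The expectations in (2) and (3) pass to the limit. There (2) gives $m_i=m_j$ almost surely whenever $a_i=a_j$. In particular $S=S'$, so (3) says that $S$ has variance zero.

Thus $S=\nu_a(f)$ almost surely, simultaneously for a countable dense set of invariant $f$. Choose one such sample, put $\mu_{a_i}=m_i$, and choose the other $\mu_t$ arbitrarily. This is a point of $K_a$. ∎

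### Step 3. Every lasso system is a limit of flowers

**Lemma 3.** *The holonomies of a lasso system, suitably ordered, have law $\nu_a$, where $a$ lists the areas of the corresponding faces.*

*Proof.* Regard all corners of edges as vertices. The tree $T$ may cease to span, which does not matter here. Thicken $\Gamma$ to a ribbon, made of squares of side $\varepsilon$ centred at the vertices and disjoint bands of width proportional to $\varepsilon$ along the edges.

Removing the ribbon from a bounded face $F$ leaves a polygonal disc $D_F$ whose boundary follows $c_F$. Mark a short segment of $\partial D_F$ on the square at the corner where $c_F$ starts.

Join these segments to $o$ by disjoint thin strips in the ribbon, working from the leaves of $T$ to the root. At a vertex other than $o$, the strips arrive at disjoint segments of the boundary of its square. Continue them across the square without crossings, then side by side along the band leading to the parent. In the square at $o$, cone each arriving segment to $o$. Use the same pattern in each square for all $\varepsilon$, up to scaling.

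Each $D_F$ together with its strip is a petal, and these petals form a flower whose cyclic order does not depend on $\varepsilon$. The boundary of the petal follows $s_F$, then $c_F$, then $s_F^{-1}$. It has a fixed number of corners, each within $O(\varepsilon)$ of the corresponding vertex. It therefore converges to $\lambda_F$ uniformly and in length, while the area of the petal tends to $v(F)$. Conclude by (III) and the continuity of $\nu_a$. ∎

Since $\nu_a$ is conjugation invariant, Lemmas 2 and 3 prove (1). It remains to show that $(\mu_t)$ is a self-invariant semigroup.

### Step 4. Two copies remove the conjugation

**Lemma 4.** *If probability measures $\alpha,\beta$ on $G^k$ satisfy $\alpha\otimes\alpha\equiv\alpha\otimes\beta\equiv\beta\otimes\beta$, then $\alpha=\beta$.*

*Proof.* For real continuous $f$, the function $\Phi(x,y)=\int f(gxg^{-1})f(gyg^{-1})\,dg$ is invariant. Hence
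$$\int\big(\alpha^g(f)-\beta^g(f)\big)^2dg=(\alpha\otimes\alpha-2\,\alpha\otimes\beta+\beta\otimes\beta)(\Phi)=0.$$
The integrand is continuous, so it vanishes at $g=1$. ∎

Fix $s,t>0$. Draw three arcs $e_0,e_1,e_2$ from $o$ to a point $w$, so that $e_0e_1^{-1}$ and $e_1e_2^{-1}$ run anticlockwise around adjacent faces of areas $s$ and $t$. Call their holonomies $x$ and $y$. Draw a second such figure meeting the first only at $o$, and take the two copies of $e_0$ as spanning tree. By (1),
$$\operatorname{Law}(x,y,x',y')\equiv\mu_s\otimes\mu_t\otimes\mu_s\otimes\mu_t.\tag{4}$$

*The semigroup law.* Deleting $e_1$ leaves a face of area $s+t$ with holonomy $xy$. Make this deletion in the second figure, or in both, and apply (1). Together with (4), this gives three descriptions of the law of $(xy,x'y')$:
$$(\mu_s*\mu_t)^{\otimes2}\equiv(\mu_s*\mu_t)\otimes\mu_{s+t}\equiv\mu_{s+t}^{\otimes2}.$$
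Lemma 4 gives $\mu_s*\mu_t=\mu_{s+t}$.

*Self-invariance.* Start the boundary of the second face at $w$ instead of $o$. Its lasso becomes $e_0e_2^{-1}e_1e_0^{-1}$, with holonomy $xyx^{-1}$. Let $\alpha=\mu_s\otimes\mu_t$, and let $\beta$ be its image under $(x,y)\mapsto(x,xyx^{-1})$.

Make this change in the second figure, or in both. Comparing (1) with (4) gives $\alpha\otimes\alpha\equiv\alpha\otimes\beta\equiv\beta\otimes\beta$, so $\alpha=\beta$. Thus $\mu_s$-almost every $x$ fixes $\mu_t$ under conjugation. The stabiliser of $\mu_t$ is a closed subgroup. It contains the support of every $\mu_s$, and hence contains $H$.

*Continuity.* A triangle collapsing onto a segment $p$ converges to $pp^{-1}$. By (III),
$$\int d(1,x)\,\mu_t(dx)=\int d(1,x)\,\nu_t(dx)\longrightarrow0\qquad(t\to0).$$
With the semigroup law, this gives weak continuity at all times.

*Uniqueness.* Suppose $\mu$ and $\mu'$ both satisfy (1). Push Haar measure to $\mathcal P(G)^{(0,\infty)}$ by $g\mapsto(\mu_t^g)_t$, and likewise for $\mu'$. By (1) for flowers, the two measures agree on finite products of the functions $m\mapsto m_t(\varphi)$. By Stone–Weierstrass they are equal. Their supports, the conjugation orbits of $\mu$ and $\mu'$, therefore coincide. For abelian $G$, we have $\mu_t=\nu_t$. This proves Theorem A. ∎

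## 4. Compact surfaces

### Statement

Let $M$ be a compact oriented surface with an area measure $v$ and finitely many *marks*, that is, disjoint smooth simple loops in its interior. Each mark and each boundary circle is *constrained*: it carries a conjugacy class of $G$, inverted when its orientation is reversed.

A Markovian holonomy field [G, Definition 11.6] assigns to these data a finite measure $\mathsf{HF}$ on holonomies, depending measurably on the classes. It is given on gauge-invariant functions, and we extend it by averaging test functions over gauge transformations. We use these axioms.

- **(M1)** The holonomy of each constrained circle lies in its class almost everywhere.
- **(M2)** Integrating the class of a mark against Haar measure erases the mark.
- **(M3)** Diffeomorphisms preserving orientation, area, marks and classes preserve the measures.
- **(M4)** Pulling back to the surface cut along a mark gives the measure of the cut surface. A disjoint union carries the product measure.
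- **(M5)** For a connected unmarked surface, the total mass, integrated over the class of any one boundary circle, is $1$.

The field is *regular* if holonomies converge in measure along convergent sequences of paths, and total masses are continuous in the area and the classes.

Let $Q_t(x)$ be the mass of a disc of area $t$ with boundary class $[x]$. For a regular field, $Q$ is continuous on $(0,\infty)\times G$. Lévy showed that the $Q_t$ are the densities of a Lévy process, and constructed a regular field $\mathsf{YM}$ whose restriction to every graph $\Gamma$ is
$$\prod_F Q_{v(F)}\big(h(\partial F)\big)\;U^\Gamma(dh).\tag{5}$$
See [L, Chapter 4, in particular Theorem 4.3.1]. Here a graph contains all constrained circles, and its faces are open discs. Under the probability $U^\Gamma$, the unconstrained edges are independent and Haar distributed. Independently, the edges on each constrained circle have the unique gauge-invariant law satisfying its constraint.

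**Theorem B.** *Every regular Markovian holonomy field equals its Yang–Mills field, on every surface and for all marks and constraints.*

Choose a Riemannian metric for which the constrained circles are geodesic. Piecewise geodesic paths are dense, and any finitely many of them lie in a piecewise geodesic graph [L, Propositions 1.2.12 and 1.4.8]. Since both fields are regular, it suffices to prove that $\mathsf{HF}$ restricts to (5) on such a graph $\Gamma$.

### Step 1. Punch holes in the faces

Call a boundary circle *free* when its class is integrated against Haar measure. Axioms (M4) and (M5) give:

> **(N)** If every component of the surface cut along all its marks has a free boundary circle, the total mass is $1$, whatever the other classes are.

A *hole system* $\mathcal H$ for a graph is a finite family of disjoint smooth closed discs in its faces, with at least one in each face. Let $M_{\mathcal H}$ be $M$ with their interiors removed. Let $P_{\mathcal H}$ be the measure on $M_{\mathcal H}$ with all new boundary circles free. It is a probability by (N), and it is stochastically continuous by dominated convergence.

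**Lemma 5.** *Suppose $\mathcal H'$ has one disc in each face, and the interiors of these discs contain the discs of $\mathcal H$. Then $P_{\mathcal H}$ and $P_{\mathcal H'}$ agree on paths in $M_{\mathcal H'}$. Consequently, all hole systems of a graph give the same law on that graph.*

*Proof.* Mark the boundaries of the discs of $\mathcal H'$ using (M2), and cut along them using (M4). Each piece cut off has a free boundary circle, so it contributes the factor $1$. What remains is $P_{\mathcal H'}$. Any two hole systems admit a common such $\mathcal H'$, because each face is exhausted by smooth closed discs. ∎

### Step 2. Average over parallel edges

**Lemma 6.** *The law on $\Gamma$ under $P_{\mathcal H}$ is $U^\Gamma$.*

*Proof.* Fix a hole system $\mathcal H_0$ and an unconstrained edge $e$. Near a smooth interior point of $e$, take a chart $(-r,r)^2$ avoiding $\mathcal H_0$, in which $\Gamma$ is the axis $y=0$ and $v=dx\,dy$. The last condition is arranged by replacing $y$ with the integral of the density from $0$ to $y$.

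Subdivide $e$ so that the segment $\beta=[-r/2,r/2]\times\{0\}$ is an edge. Let $Z$ denote the holonomies of all the other edges, and let $W$ be the law of $(Z,h(\beta))$ given by Lemma 5.

Choose a smooth $b\ge0$, positive exactly on $(-r/2,r/2)$. Choose a smooth $\chi$, compactly supported in $(-r,r)$ and equal to $1$ near $0$. Scale $b$ so that $|b(x)\chi'(y)|<1$. For $1\le j\le N$, define
$$\psi_j(x,y)=\Big(x,\ y+\tfrac jN\,b(x)\chi(y)\Big),$$
and extend it by the identity to a diffeomorphism of $M$. The arcs $\beta_j=\psi_j\beta$ share their two endpoints and are otherwise disjoint.

Add to $\mathcal H_0$ one small hole between each pair of consecutive arcs. The result $\mathcal K$ is a hole system for every graph $\psi_j\Gamma$. Work under $P_{\mathcal K}$, and put $X_j=h(\beta_j)$.

*Each pair $(Z,X_j)$ has law $W$.* The map $\psi_j$ preserves area near $\Gamma$. It therefore preserves area on $M_{\mathcal H}$ if the holes of $\mathcal H$ are large enough. By (M3), $(Z,X_j)$ has law $W$ under $P_{\psi_j\mathcal H}$. By Lemma 5 for the graph $\psi_j\Gamma$, it has the same law under $P_{\mathcal K}$.

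*The $X_j$ are Haar distributed and pairwise independent.* For $i<j$, round the two cusps of $\beta_i\beta_j^{-1}$ to obtain a smooth simple loop $c$. Mark $c$ with any class. The disc inside $c$ contains a hole, and every other component of the complement of the marks contains a hole of $\mathcal H_0$. By (N), the total mass is $1$ for every choice of class.

By (M1) and (M2), the class of $h(c)$ is therefore distributed as that of a Haar element. Let the rounding shrink, keeping the base point in the middle of $\beta_i$. Stochastic continuity gives the same conclusion for the class of $X_iX_j^{-1}$. The law of $X_iX_j^{-1}$ is conjugation invariant, so it is Haar measure.

A gauge transformation at the common terminal point multiplies $X_i$ and $X_j$ on the right by the same arbitrary element. Thus $X_j$ is Haar and independent of $X_iX_j^{-1}$. Hence $(X_i,X_j)$ is Haar distributed on $G^2$.

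*Conclusion.* For bounded $f$ and continuous $\varphi$ of Haar mean zero, these two facts give
$$|W(f\otimes\varphi)|=\Big|E\Big[f(Z)\,\frac1N\sum_{j=1}^N\varphi(X_j)\Big]\Big|\le\frac{\|f\|_\infty\|\varphi\|_{L^2}}{\sqrt N}.$$
The left side does not depend on $N$, so it vanishes. Thus $h(\beta)$ is Haar and independent of $Z$. It follows that $h(e)$ is Haar and independent of the other edges of the original graph.

This holds for every unconstrained edge. The constrained circles are disjoint, so the gauge group acts transitively on the configurations of their edges that satisfy (M1). Their joint law is the unique invariant one, which is the one prescribed by $U^\Gamma$. ∎

### Step 3. Put the discs back

Let $\mathcal H=(D_F)_F$ have one disc in each face, and let $f$ be a continuous function of the holonomies on $\Gamma$. Mark the circles $\partial D_F$ in $M$ and cut along them. Axioms (M2), (M4) and (M1) give
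$$\mathsf{HF}(f)=E_{P_{\mathcal H}}\Big[f\prod_FQ_{v(D_F)}\big(h(\partial D_F)\big)\Big].\tag{6}$$

Choose $\partial D_F$ by pushing the boundary walk of $F$ slightly into $F$ and rounding its corners. As the displacement tends to zero, $D_F$ exhausts $F$. The loop $\partial D_F$, joined to a vertex by a short tail, converges to $\partial F$. The tail does not affect $Q$, which is a class function.

Fix a hole system $\mathcal H_0$. Once the discs $D_F$ contain it in their interiors, Lemma 5 allows us to replace $P_{\mathcal H}$ by the fixed probability $P_{\mathcal H_0}$ in (6). Stochastic continuity and the continuity of $Q$ now give
$$\mathsf{HF}(f)=E_{P_{\mathcal H_0}}\Big[f\prod_FQ_{v(F)}\big(h(\partial F)\big)\Big].$$
By Lemma 6, this is the integral of $f$ against (5). Theorem B follows. ∎

## 5. Complements in the plane

This section uses three published results. None was needed for the argument in Section 3.

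1. **Oxtoby–Ulam** [OU]. On a closed disc or annulus, take two nonatomic measures of full support and equal finite mass that vanish on the boundary. Some homeomorphism fixing the boundary pointwise carries one to the other.
2. **Approximation** [L, Proposition 1.4.10]. A planar graph with rectifiable edges has polygonal images under orientation-preserving homeomorphisms fixing its vertices, such that the edges and face areas converge to its own.
3. **Extension** [L, Theorem 3.3.1 and Corollary 3.3.2]. A random holonomy on polygonal paths has a stochastically continuous extension to all paths if, locally uniformly over simple loops $l$,
$$E\,d(1,h(l))\le K\sqrt{v(\operatorname{Int}l)}.\tag{7}$$

### The other axiom systems

Gabriel defines planar fields of four types: weak or strong, and discrete or continuum [G, §3.1]. The strong types allow rectifiable edges. His *regular* discrete fields satisfy (7) by definition.

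**Corollary 7.** *Suppose a field of any of these types is stochastically continuous (in law, for the discrete types), or is discrete and regular. Then it is a planar Yang–Mills field: (1) holds on every graph on which it is defined.*

*Proof.* Each independence axiom contains (II). Property (III) follows from the assumed continuity, or from (7) and the extension theorem. The discrete invariance axioms contain (I).

For continuum fields, the axioms give invariance on polygonal graphs under compactly supported homeomorphisms carrying one area measure exactly to another. They also give locality: the law in a closed disc depends only on the area measure there. We deduce (I).

Given $\Gamma,\psi,v,v'$ as in (I), let $D$ be the closed disc enclosed by the outer boundary of $\Gamma$. Let $B$ be a square whose interior contains $D$ and the support of $\psi$. Since $v'(\psi D)=v(D)<v(B)$, we can change $v'$ outside $\psi D$ so that $v'=v$ outside $B$ and $v'(B)=v(B)$. By locality, the law on $\psi\Gamma$ is unchanged.

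Apply Oxtoby–Ulam in each bounded face and in the annulus between $\partial D$ and $\partial B$. This corrects $\psi$ to a homeomorphism carrying $v$ to $v'$, without changing it on $\Gamma$ or outside $B$. Hence (I) holds, and Theorem A gives (1) on polygonal graphs.

For rectifiable graphs, use the approximation theorem. In the strong continuum case, both sides of (1) pass to the limit. In the strong discrete case, the invariance axiom allows all orientation-preserving homeomorphisms. It transfers (1) directly from a polygonal image given the same face areas. ∎

### The converse

**Proposition 8.** *Every self-invariant semigroup satisfies (1) for some weak discrete planar Markovian holonomy field that is stochastically continuous in law.*

*Proof.* First suppose $H=G$, so the $\mu_t$ are conjugation invariant. Given a graph and a lasso system, make the tree edges and lassos independent, with Haar laws and laws $\mu_{v(F)}$ respectively.

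If the lasso laws have continuous central densities $q_F$, the change of variables in Section 2 identifies this law with $\prod_Fq_F(h(c_F))\,dh$. That measure is gauge invariant and independent of the lasso system. Convolving with a central approximate identity and passing to the limit proves both properties in general. The law is therefore invariant under homeomorphisms preserving orientation and face areas, which also gives locality.

Every refinement is a sequence of edge subdivisions, additions of pendant edges, and splittings of faces. The first two leave the lasso holonomies unchanged. To split a bounded face, keep the tree and start the old and new boundary walks at an endpoint of the new edge. The old lasso is then the product of the two new ones, and the semigroup law gives consistency. Splitting the unbounded face only adds a lasso.

Given two loops of the graph bounding disjoint closed discs, choose a tree that restricts to a spanning tree in each disc. Gauge-invariant functions of the two parts then depend on disjoint sets of lassos, so they are independent. The parts share no vertex, so gauge averaging extends this independence to all functions.

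For a faithful unitary representation $\pi$, the matrices $\int\pi\,d\mu_t$ form a continuous semigroup $e^{tA}$. Hence
$$\int\|\pi(x)-I\|_{\mathrm{HS}}^2\,\mu_t(dx)=2\operatorname{Re}\operatorname{tr}(I-e^{tA})=O(t).$$
This gives (7), and therefore continuity.

For general $G$, construct the field in $H$ and apply an independent Haar-distributed $G$-valued gauge transformation on each graph. This leaves $G$-gauge-invariant functions unchanged, so it preserves the properties above, and it gives (1). ∎

Thus weak discrete planar Markovian holonomy fields that are stochastically continuous in law correspond bijectively to conjugacy classes of self-invariant semigroups.
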